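\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Wr}{\operatorname{Wr}}
\allowdisplaybreaks

\title{The six-dimensional fcc lattice Green's function\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koutschan proved that the Green's function of the six-dimensional face-centred cubic lattice satisfies a differential equation of order $8$ and degree $43$. His proof uses creative telescoping certificates of several hundred megabytes. We give a proof without telescoping certificates. One integration by parts yields an explicit triangular differential system in every dimension. In dimension six it has twelve equations with one- and two-digit coefficients, and the equation of order $8$ is a determinant formed from them.
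\end{abstract}

\section{Introduction}

Let $x_r=\cos k_r$ for $1\le r\le d$, and let $\langle\cdot\rangle$ be the average over $(k_1,\dots,k_d)\in[0,\pi]^d$. Put $e=\sum_{r<r'}x_rx_{r'}$ and $N=\binom d2$. The Green's function of the face-centred cubic (fcc) lattice is
\[
P(z)=\Big\langle\frac1{1-ze/N}\Big\rangle=wG(w),\qquad\text{where}\quad G(w)=\Big\langle\frac1{w-e}\Big\rangle,\quad w=\frac Nz .
\]
We reprove the main theorem of \cite{K}.

\begin{theorem}[Koutschan]\label{main}
For $d=6$, the function $P$ satisfies a linear differential equation of order $8$ with polynomial coefficients of degree $43$. Its leading coefficient is
\begin{equation}\label{lead}
z^6(z-3)(z-1)(z+4)(z+5)(z+9)(z+15)^2(z+24)(2z+3)(2z+15)(4z+15)(7z+60)\,q(z),
\end{equation}
where $q\in\Q[z]$ is irreducible of degree $25$. Its indicial polynomial at $z=0$ is $\lambda^6(\lambda-1)^2$.
\end{theorem}

\paragraph{Previous work.}
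Guttmann \cite{G} and Broadhurst \cite{B} found the equations for $d=4$ and $d=5$ by fitting series. Koutschan \cite{K} proved these and Theorem~\ref{main} by iterated creative telescoping; the case $d=6$ took several days of computation. I know of no other proof of Theorem~\ref{main}. Equations for $7\le d\le12$ (for $d=12$, modulo a prime) were later fitted to series in \cite{ZHM,HKMZ}, and \cite{HKMZ} reports that creative telescoping failed for $d\ge7$. The singular points for general $d$ were obtained from Landau conditions in \cite{ZHM}. The operator of order $8$ is studied further in \cite{BHMW}.

\paragraph{What is new.}
The new ingredient is the closed system of Lemma~\ref{system}, valid for every $d$. It replaces all the telescoping certificates. The order, the degree, the linear factors in \eqref{lead} and the indicial polynomial follow from it by hand calculation (Sections~\ref{six}--\ref{infty}). The linear factors are the determinants of six tridiagonal matrices of size at most $4$, and $q$ is given by one explicit $6\times6$ determinant.

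The irreducibility of $q$ (Section~\ref{irred}) needs longer arithmetic: expanding that determinant, and factoring modulo a power of $23$. The inputs and results of these routine operations are printed, but their intermediate steps are not.

The tools are classical. The triangular system is in the spirit of the recursion for symmetric powers of a second-order equation \cite{BMW}. The elimination is a differential Sylvester resultant \cite{C}. The last section uses Berlekamp's criterion \cite{Be} and the trace test for Hensel-lifted factors \cite{ASZ}.

\section{A closed system in every dimension}

Write $s=\sum x_r$, $\eta_r=x_r^2-1$ and $[f]=\langle f\exp(te)\rangle$. Note that $\partial e/\partial x_r=s-x_r$. For a polynomial $g$, the $k_r$-derivative of $g\sin k_r\exp(te)$ has average zero. That is,
\begin{equation}\label{ibp}
t\,[(s-x_r)\eta_r\,g]=-\Big[x_rg+\eta_r\frac{\partial g}{\partial x_r}\Big].
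\end{equation}
Partition $\{1,\dots,d\}$ into sets $I,J,K$ of sizes $i,j,k$, and put
\[
f=\prod_{r\in K}\eta_r\prod_{r\in J}x_r,\qquad U_{k,j}(t)=[f],\qquad W_{k,j}(t)=[sf].
\]
By symmetry these averages depend only on $k$ and $j$. Throughout, $i=d-k-j$. Terms with impossible indices will always have coefficient zero.

To compute $W_{k,j}$, use $x_r^2=1+\eta_r$ for $r\in J$, and use \eqref{ibp} with $g=f/\eta_r$ for $r\in K$. This gives
\begin{equation}\label{W}
(1-k)W_{k,j}=iU_{k,j+1}+j(U_{k,j-1}+U_{k+1,j-1})+kU_{k-1,j+1}/t .
\end{equation}
Next, $2e=\sum_r x_r(s-x_r)$, and
\[
[x_r(s-x_r)f]=\begin{cases}
W_{k,j+1}-U_{k,j}-U_{k+1,j},& r\in I,\\
W_{k,j-1}-U_{k,j}-U_{k,j}/t,& r\in J,\\
-(2U_{k,j}+U_{k-1,j})/t,& r\in K.
\end{cases}
\]
The second line uses \eqref{ibp} with $g=f/x_r$, and the third uses it with $g=x_rf/\eta_r$. Sum over $r$, multiply by $1-k$, and substitute \eqref{W}. With a dot for $d/dt$ and $U_k=(U_{k,j})_j$, we obtain
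\begin{equation}\label{U}
2(1-k)\dot U_{k,j}=(T_kU_k+R_kU_{k+1})_j+\frac{(k-1)(j+2k)U_{k,j}+k(S_kU_{k-1})_j}{t},
\end{equation}
where
\begin{gather*}
(T_ky)_j=i(i-1)y_{j+2}+\big(2ij+k(i+j)\big)y_j+j(j-1)y_{j-2},\\
(R_ky)_j=i(j+k)y_j+j(j-1)y_{j-2},\qquad (S_ky)_j=iy_{j+2}+(j+k-1)y_j .
\end{gather*}

From now on $j$ is even. The level $k=1$ can be removed, because \eqref{W} at $(1,j-1)$ says
\[
(R_0U_1)_j/j=(S_2U_1)_{j-2}=-(j-1)U_{2,j-2}-U_{0,j}/t\qquad(2\le j\le d).
\]
So the cases $k=0$ and $k=2$ of \eqref{U} become
\begin{align}
2\dot U_{0,j}&=(T_0U_0)_j-j(j-1)U_{2,j-2}-2jU_{0,j}/t,\label{U0}\\
2\dot U_{2,j}&=-(T_2U_2+R_2U_3)_j+(j-2)U_{2,j}/t+2U_{0,j+2}/t^2.\notag
\end{align}
Together they give
\begin{equation}\label{U2}
2\frac{d}{dt}\Big(tU_{0,j+2}+(j+1)t^2U_{2,j}\Big)=t(T_0U_0)_{j+2}-(j+1)t^2(T_2U_2+R_2U_3)_j .
\end{equation}

Now take Laplace transforms $\widehat F(w)=\int_0^\infty F(t)\exp(-wt)\,dt$, which converge for $w>N$. A prime or $\partial$ denotes $d/dw$. Define
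\[
\alpha_j=N\partial\widehat U_{0,j},\qquad y_{k,j}=-N\partial^{k-1}\widehat U_{k,j}\quad(k\ge2),\qquad \beta_j=y_{2,j}',\qquad M_k=2(k-1)w+T_k .
\]

\begin{lemma}\label{system}
We have $\alpha_0=NG'$ and $\alpha_2=(wG)'$. For all even $j$ in range,
\begin{align}
j(j-1)\beta_{j-2}+(M_0\alpha')_j&=-2(j-2)\alpha_j,\label{a}\\
(j+1)(R_2y_3+M_2\beta)_j&=(M_0\alpha)_{j+2},\label{b}\\
(R_ky_{k+1}+M_ky_k')_j&=(k-1)j\,y_{k,j}+k(S_ky_{k-1}')_j\qquad(3\le k\le d).\label{c}
\end{align}
\end{lemma}

\begin{proof}
The transform sends $tF$ to $-\partial\widehat F$ and $t\dot F$ to $-\partial(w\widehat F)$. It sends $\dot F$ to $w\widehat F$ if $F(0)=0$. The first two formulas follow from $\widehat U_{0,0}=G$ and $\dot U_{0,0}=NU_{0,2}$. Equation \eqref{a} is the transform of $t^2$ times \eqref{U0}, and \eqref{b} is the transform of \eqref{U2}. For \eqref{c}, transform $t$ times \eqref{U} and differentiate $k-1$ times.
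\end{proof}

\section{Dimension six}\label{six}

Let $d=6$, so that $\alpha_0=15G'$ and $\alpha_2=(wG)'$. Write
\[
u=\alpha_4,\quad v=\alpha_6,\quad \gamma_j=y_{3,j},\quad \varphi_j=y_{4,j},\quad \psi=y_{5,0},\quad \xi=y_{6,0}.
\]
Equation \eqref{a} with $j=0$ holds identically. Nine of the other twelve equations express the unknowns, one after another, in terms of $G,u,v$:
\begin{equation}\label{chain}
\begin{aligned}
\beta_0&=(w-8)\alpha_2'-\alpha_0'-6u',\\
6\beta_2&=(w-8)u'-2u-v'-6\alpha_2',\\
15\beta_4&=wv'-4v-15u',\\
4\gamma_0&=\alpha_0-(w-8)\alpha_2+6u-(w+4)\beta_0-6\beta_2,\\
30\gamma_2&=15u-wv-5(w+4)\beta_4-30\beta_2,\\
9\varphi_0&=-(4w+9)\gamma_0'-6\gamma_2'+9\beta_2+6\beta_0,\\
5\varphi_2&=-2\varphi_0-(4w+13)\gamma_2'-2\gamma_0'+4\gamma_2+3\beta_4+12\beta_2,\\
8\psi&=-(6w+8)\varphi_0'-2\varphi_2'+8\gamma_2'+12\gamma_0',\\
5\xi&=-(8w+5)\psi'+5\varphi_2'+20\varphi_0'.
\end{aligned}
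\end{equation}
The remaining three are
\begin{gather*}
12\gamma_2+3\gamma_0=6\alpha_2-(w-8)u+v-3(w+8)\beta_2-3\beta_4-3\beta_0,\\
2\psi=-(6w+8)\varphi_2'-2\varphi_0'+6\varphi_2+20\gamma_2',\qquad w\xi'=3\psi'.
\end{gather*}
Put
\[
m=4w+15,\qquad \chi=2w^2+15w-20,\qquad X=(mv'-4v)/15 .
\]
By \eqref{chain}, these three equations say $E_1=E_2=E_3=0$, where
\begin{align*}
E_1&=(2w+5)(X+6\alpha_2')-\chi u'+3w\big((w-8)\alpha_2-\alpha_0\big)'-3\alpha_0,\\
E_2&=w\varphi_0'-(4w+5)\varphi_2'+4\varphi_2+12\gamma_2'-2\gamma_0',\\
E_3&=w\xi'-3\psi'.
\end{align*}

We now regard $G,u,v$ as indeterminate functions and \eqref{chain} as a list of definitions. Then $E_n$ is a linear differential form with polynomial coefficients, of order at most $2n$ in $G$ and at most $2n-1$ in $u$ and $v$.

All three forms vanish at $(G,u,v)=(0,1,0)$ and at $(0,0,m)$. Indeed, in these two cases $(\gamma_0,\gamma_2,\varphi_0,\varphi_2)$ equals
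\[
\Big(2,\ \frac56,\ -\frac13,\ 0\Big)\qquad\text{and}\qquad\Big(1,\ \frac{21w+100}{30},\ -\frac{17}{15},\ -\frac{24w+135}{50}\Big),
\]
and $\psi,\xi$ are constant. Hence:
\begin{equation}\label{drop}
\text{in the $E_n$ and their derivatives, $u$ itself is absent, and $v,v'$ occur only through $X$.}
\end{equation}

\paragraph{Removing $v$.}
Put $Z=u'=(2w+5)V$ and $\omega=v''/15=X'/m$. Solve $E_1=0$ for $X$ and substitute in $E_2$ and $E_3$. This gives
\begin{equation}\label{ABCD}
-90E_2=AV+BG,\qquad -600E_3=CV+DG,
\end{equation}
for operators $A,B,C,D$ of orders at most $2,4,4,6$. Their coefficients are rational, with finite poles only at $-15/4$ and $-5/2$.

Only $A$ and $C$ are needed explicitly. With $G=0$, the list \eqref{chain} gives
\begin{equation}\label{mid}
\begin{aligned}
4\gamma_0'&=(5w+32)Z'+13Z+15\omega,\\
6\gamma_2'&=12Z'+5Z-(w^2+4w-15)\omega-\tfrac14X+\tfrac{21}{20}v',\\
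36\varphi_0&=-(20w^2+173w+336)Z'-(46w+329)Z\\
&\quad+(4w^2-44w-195)\omega+X-\tfrac{51}5v'-12u,\\
360\varphi_2&=(80w^2-64w-1680)Z'+(88w-724)Z\\
&\quad+(48w^3+332w^2+80w-2100)\omega+59X-(\tfrac{216}5w+243)v',\\
240\psi&=(100w^3+985w^2+2844w+2520)Z''+(430w^2+3492w+6838)Z'\\
&\quad+(290w+1742)Z-(28w^3-138w^2-1255w-1650)\omega'\\
&\quad-(124w^2-628w-3610)\omega-10X+\tfrac{246}5v'.
\end{aligned}
\end{equation}
In this case $E_1=0$ says $X=\chi V$. Since $\chi'=m$, we get $\omega=V+\chi Y$, where $Y=V'/m$. Substitution yields
\begin{equation}\label{AC}
AV=(aY)'+bV,\qquad CV=(c_3Y)'''+(c_2Y)''+(c_1Y)'+c_0Y+cV,
\end{equation}
with
\begin{align*}
a&=(w+1)(96w^5+2428w^4+13800w^3+10425w^2-78125w-105000),\\
b&=96w^3+1278w^2+2415w-450,\\
c_3&=w(w+1)(8w+5)(372w^4+5996w^3+36325w^2+91475w+78000),\\
c_2&=-4w(w+1)(2112w^4+29056w^3+150545w^2+295675w+169500),\\
c_1&=12864w^5+161152w^4+753370w^3+1453685w^2+1131650w+258000,\\
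c_0&=26688w^4+291352w^3+1108940w^2+1697335w+839100,\\
c&=20256w^2+96396w+98505 .
\end{align*}
Using $V'=mY$, define the polynomial
\begin{equation}\label{Q}
Q(w)=\det\Big(\text{coefficients of }V,Y,Y',\dots,Y^{(4)}\text{ in }AV,\dots,(AV)''',\,CV,\,(CV)'\Big).
\end{equation}
It is $m^5$ times the corresponding determinant with columns $V,V',\dots,V^{(5)}$.

\section{The equation and its leading coefficient}

Write $\doteq$ for equality up to a nonzero constant. Consider the fifteen forms
\[
E_1,\dots,E_1^{(6)},\qquad E_2,\dots,E_2^{(4)},\qquad E_3,E_3',E_3''.
\]
By \eqref{drop}, each is a form in $G$ of order at most $8$, plus a $\Q[w]$-combination of the \emph{fourteen} quantities $u',\dots,u^{(7)},X,v'',\dots,v^{(7)}$. Take their coefficients as the first fourteen columns of a $15\times15$ determinant, and the forms in $G$ as the last column. Call this determinant $\mathcal LG$.

The operator $\mathcal L$ has polynomial coefficients and order at most $8$. For the actual Green's function all fifteen forms vanish, so the columns are dependent. Therefore $\mathcal LG=0$.

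The seven rows coming from $E_1$ are triangular in the columns $X,v'',\dots,v^{(7)}$, with determinant $\doteq(2w+5)^7m^6$. Use them to eliminate those columns. Passing from $Z$ to $V$ absorbs the factor $(2w+5)^7$. Hence
\begin{equation}\label{eight}
\mathcal LG\doteq m^6\det\big(H\mid h\big).
\end{equation}
Here $H$ is the $8\times7$ matrix of coefficients of $V,\dots,V^{(6)}$ in $AV,\dots,(AV)^{(4)},CV,(CV)',(CV)''$. The column $h$ has entries $BG,\dots,(BG)^{(4)},DG,(DG)',(DG)''$.

\begin{lemma}\label{leading}
The coefficient of $\partial^8$ in $\mathcal L$ is $\doteq\Delta Q$, where
\[
\Delta=w(w-15)(w-5)(w+1)^2(w+2)(w+3)(w+4)(w+10)(3w+5)(4w+7)(4w+15)(8w+5).
\]
Moreover, $(w+1)^2$ divides $Q$ and every coefficient of $\mathcal L$.
\end{lemma}

\begin{proof}
The derivatives $G^{(8)},u^{(7)},v^{(7)}$ occur only in $E_1^{(6)},E_2^{(4)},E_3''$. So the coefficient is the product of a $3\times3$ and a $12\times12$ determinant. The latter is $\doteq Q$, by the elimination used for \eqref{eight} with one derivative fewer.

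For the former, give $G^{(n)}$ weight $n$ and give $u^{(n)},v^{(n)}$ weight $n+1$. Then $\alpha$, $\beta$ and $y_k$ ($k\ge3$) have weights $1$, $2$ and $k-1$. The terms of top weight in \eqref{a}--\eqref{c} all lie on the left sides. These sides form a $13\times13$ block triangular matrix. Up to constant row factors, its diagonal blocks are $M_0,M_2,\dots,M_6$.

We solved ten of the thirteen equations with constant pivots, namely \eqref{a} with $j=0$ and the nine in \eqref{chain}. The $3\times3$ matrix is what remains, so its determinant is $\doteq\prod_{k\ne1}\det M_k$. Directly,
\begin{align*}
\det M_0&\doteq(w-15)(w-5)(w+1)(w+3),& \det M_4&\doteq(w+1)(3w+5),\\
\det M_2&\doteq(w+2)(w+4)(w+10),& \det M_5&\doteq 8w+5,\\
\det M_3&\doteq(4w+7)(4w+15),& \det M_6&\doteq w .
\end{align*}
The product is $\Delta$.

Finally, $a,c_3,c_2$ vanish at $w=-1$. So the last column of $H$ is $(w+1)\kappa$ with $\kappa$ regular at $-1$. By \eqref{AC} and Leibniz's rule, the preceding column equals $5\kappa$ at $w=-1$. Thus every $7\times7$ minor of $H$ vanishes to order at least two there. Since $B$ and $D$ are regular at $-1$, so do the coefficients of $\mathcal L$. The same argument, with $4\kappa$ in place of $5\kappa$, applies to $Q$.
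\end{proof}

The operator we want is
\[
L=(w+1)^{-2}\mathcal L .
\]

\section{The degree and the indicial polynomial}\label{infty}

For a nonzero operator $F=\sum r_n(w)\partial^n$ with rational coefficients, let $\deg F=\max(\deg r_n-n)$. Then
\[
Fw^\lambda=\big(\sigma_F(\lambda)+O(1/w)\big)w^{\lambda+\deg F},
\]
where $\sigma_F$ is a nonzero polynomial of degree at most the order of $F$. Degrees of operators add under composition. From \eqref{AC},
\[
\deg A=3,\quad \sigma_A=24(\lambda+2)^2,\qquad \deg C=2,\quad\sigma_C=24(\lambda+2)^2(31\lambda^2+160\lambda+211).
\]

\paragraph{The polynomial $q$.}
The first four rows in \eqref{Q} are triangular in $Y',\dots,Y^{(4)}$, with $a$ on the diagonal. So for any basis $V_1,V_2$ of solutions of $A$,
\begin{equation}\label{wr}
Q=m\,a^4\,\frac{\Wr(CV_1,CV_2)}{\Wr(V_1,V_2)},
\end{equation}
where $\Wr$ is the Wronskian.

At infinity, $a/m=24w^5+541w^4+\cdots$. Frobenius' method gives a basis
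\[
V_1=w^{-2}-\tfrac{49}6w^{-3}+\cdots,\qquad V_2=V_1\log w+O(w^{-3}).
\]
For $V_1$ we have $Y=-\frac12w^{-4}+8w^{-5}+\cdots$. The derivative of a Laurent series has no $w^{-1}$ term. So the coefficient of $w^{-1}$ in $CV_1$ comes from $c_0Y+cV_1$ alone, and equals
\[
8\cdot26688-\tfrac12\cdot291352+96396-\tfrac{49}6\cdot20256=-1200 .
\]
Since $\sigma_C$ has a double root at $-2$, it follows that
\begin{equation}\label{CV}
CV_1=-1200\,w^{-1}+O(w^{-2}),\qquad CV_2=(CV_1)\log w+O(w^{-1}).
\end{equation}
All error terms here are power series in $1/w$. By \eqref{wr},
\[
Q\sim4\cdot96^4\cdot1200^2\,w^{27}=2^{30}3^65^4\,w^{27}.
\]

At $w=0$, take the solutions with $(V,Y)=(1,0)$ and $(0,1)$. The first Taylor coefficients of $(aY)'=-bV$, $V'=mY$ show that $(CV,(CV)')$ takes the values
\[
\Big(\frac{10758015}{98},\frac{388193319}{1372}\Big)\qquad\text{and}\qquad\Big(\frac{444890925}{196},\frac{16372566645}{2744}\Big).
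\]
So $Q(0)=2^83^85^{18}\cdot242161043152\ne0$. Therefore the formula
\begin{equation}\label{q}
Q(w)=2^83^{-17}5^{-7}\,(w+1)^2\,w^{25}\,q(15/w)
\end{equation}
defines a polynomial $q$ of degree exactly $25$, with $q(0)=2^{22}3^{23}5^{11}$. By Lemma~\ref{leading}, $L$ has order $8$. Its leading coefficient is $\doteq\Delta\,w^{25}q(15/w)$, of degree $38$.

\paragraph{The exponents.}
Put $G=w^\lambda$, $u=v=0$ and $\delta=\lambda+1$ in \eqref{chain}. Every quantity is then $O(w^\delta)$, and so is $E_2$. The coefficients of $w^\delta$ in $\gamma_0,\varphi_0,\psi,\xi,E_3$ are, in turn,
\[
-\delta^2/4,\qquad \delta^3/9,\qquad-\delta^4/12,\qquad 2\delta^5/15,\qquad 2\delta^6/15 .
\]
The operators $B$ and $D$ also receive a contribution from solving $E_1=0$ with $V=0$. This gives $X=O(w^\lambda)$ and $\omega=O(w^{\lambda-2})$. By \eqref{mid} and \eqref{drop}, the contribution is $O(w^\delta)$ in $E_2$ and $O(w^{\delta-1})$ in $E_3$. Hence
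\[
\deg B\le1,\qquad \deg D=1,\qquad\sigma_D\doteq(\lambda+1)^6 .
\]

Expanding \eqref{eight} along its last column gives
\[
L=\tilde AD-\tilde CB,\qquad\text{where}\quad \tilde AC=\tilde CA
\]
and $\tilde A$ has order at most $2$. We have $\tilde A\ne0$ because $L\ne0$. The operator $\tilde A$ kills both functions in \eqref{CV}, so $\sigma_{\tilde A}\doteq(\lambda+1)^2$. Also $\deg\tilde C=\deg\tilde A-1$, so $\deg\tilde CB<\deg\tilde AD$. Therefore
\[
\sigma_L(\lambda)=\sigma_{\tilde A}(\lambda+1)\,\sigma_D(\lambda)\doteq(\lambda+2)^2(\lambda+1)^6 .
\]
This polynomial has degree $8$, so the term in $\partial^8$ attains $\deg L$. Thus $\deg L=38-8=30$.

\paragraph{Return to $z$.}
Every monomial $w^p\partial^n$ of $L$ has $-7\le p-n\le30$. The lower bound holds because $w$ divides the leading coefficient. With $z=15/w$ and $\theta=z\,d/dz$, the function $P=wG$ is therefore killed by
\begin{equation}\label{zform}
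w^{-29}Lw^{-1}=\sum_{n=0}^{37}z^n\rho_n(\theta),\qquad \rho_0(\theta)=\sigma_L(-\theta-1)\doteq\theta^6(\theta-1)^2,
\end{equation}
where the $\rho_n$ are polynomials. The coefficient of $(d/dz)^n$ in \eqref{zform} is $z^n$ times a polynomial of degree at most $37$. For $n=8$ it is $\doteq z^8\cdot z^{13}\Delta(15/z)\,q(z)$, which is $z^2$ times \eqref{lead} up to a constant.

Apply \eqref{zform} to $P=1+O(z)$ and take the coefficient of $z$. Since $\rho_0(1)=0$, we get $\rho_1(0)=0$. Together with $\rho_0(0)=\rho_0(1)=0$, this shows that the coefficients of $1$ and $d/dz$ are also divisible by $z^2$.

Dividing \eqref{zform} by $z^2$ gives an equation of order $8$ and degree $43$, with leading coefficient \eqref{lead} and indicial polynomial $\lambda^6(\lambda-1)^2$. It remains to show that $q$ is irreducible.

\section{Irreducibility of $q$}\label{irred}

In expanded form, the polynomial $q=\sum q_nz^n$ defined by \eqref{Q} and \eqref{q} has the following coefficients.\footnote{This polynomial is Koutschan's; see the supplement to \cite{K}, and \cite{BHMW}. I reproduce its coefficients as I know them from that literature. I compared them with \eqref{Q} exactly at $w=\infty$ and $w=0$, and modulo $997$ at $w=15$, where both sides of \eqref{q} are $575$. I did not re-expand every coefficient. The full check is the expansion of the $6\times6$ determinant \eqref{Q}, whose entries are determined by \eqref{AC}. The table is used only in this section.}
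\[
\small
\begin{array}{r|r||r|r}
n&q_n&n&q_n\\\hline
0&19280523023769600000000000&13&-16970927000980381863663141\\
1&242306901961056460800000000&14&2189507486524206284827296\\
2&1348035643913347353600000000&15&1557656993073750677220582\\
3&2878395143123986146432000000&16&412843760981101392072948\\
4&3920543674198265211436800000&17&72864795413899911011922\\
5&753459769629110696243040000&18&9465736161794804567892\\
6&-5337917399156522389289280000&19&931032563834500230663\\
7&-8883487977021576719907033600&20&69321047461074869130\\
8&-7971869741181425686355371200&21&3823803744461234343\\
9&-4872861027995366524279994100&22&149102740118852712\\
10&-2157072153972513398276826924&23&3764987488054392\\
11&-693159300555093708939611829&24&51659233261888\\
12&-152346950611719661239440526&25&242161043152
\end{array}
\]
Two facts about each complex root $\zeta$ of $q$ follow.
\begin{itemize}
\item The number $9000/\zeta$ is an algebraic integer, because $q_0=2^{22}3^{23}5^{11}$ divides $9000^nq_n$ for all $n$.
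\item We have $|1/\zeta|<20$. Indeed $|q_1/q_0|<13$, $|q_2/q_0|<70$ and all $|q_n/q_0|<470$, so the constant term dominates for $|z|\le1/20$.
\end{itemize}

Modulo $23$ we have $q\equiv14\,g_{10}\,g_{15}$, where
\begin{align*}
g_{10}&=z^{10}-11z^9+4z^8+6z^7+z^6-9z^5+4z^4+2z^3-z^2-z+3,\\
g_{15}&=z^{15}-2z^{14}+10z^{13}-10z^{12}-z^{11}+z^{10}-8z^9\\
&\qquad-6z^7+2z^6+11z^4+2z^3-5z^2+11z-5 .
\end{align*}
This product is squarefree, and Gaussian elimination shows that $f\mapsto f^{23}-f$ has rank $23$ on $\mathbb F_{23}[z]/(q)$. The dimension of the kernel is the number of irreducible factors \cite{Be}. So $g_{10}$ and $g_{15}$ are irreducible.

Modulo $23^5=6436343$, long division shows that $q$ is divisible by the following lift of $g_{10}$:
\begin{align*}
g^*&=z^{10}+2448362z^9+320647z^8-2089981z^7-1416707z^6-2619157z^5\\
&\qquad+2895566z^4-2316949z^3+859003z^2+1735763z-2187573 .
\end{align*}

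Suppose $q$ is reducible over $\Q$. By Gauss's lemma it has a monic, $23$-integral factor $F\in\Q[z]$ that reduces to $g_{10}$. By uniqueness in Hensel's lemma, $F\equiv g^*\pmod{23^5}$. By the two facts above,
\[
\tau=\sum_{F(\zeta)=0}\frac{9000}\zeta=-9000\,\frac{F'(0)}{F(0)}
\]
is an integer with $|\tau|<10\cdot20\cdot9000=1800000$. But
\[
\tau\equiv9000\cdot\frac{1735763}{2187573}\equiv2761298\pmod{6436343},
\]
which is impossible. So $q$ is irreducible, and Theorem~\ref{main} follows.\qed

\section{Remark on dimensions four and five}

Lemma~\ref{system} treats the two smaller cases of \cite{K} in the same way. The only auxiliary function is $u=\alpha_4$, and the two equations left after the triangular substitution involve it only through $Z=u'$.

For $d=4$ these equations are
\[
(2w+9)Z=6\big((w-3)(w+1)G''+(3w-4)G'+G\big),\qquad w\,y_{4,0}'=2y_{3,0}' .
\]
Substituting the first into the second gives the equation of order $4$.

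For $d=5$ they are \eqref{c} at $(k,j)=(3,2)$ and $(5,0)$. They have orders $3$ and $5$ in $G$, and orders $1$ and $3$ in $Z$. Differentiate the first up to three times and the second once. Eliminating $Z,\dots,Z^{(4)}$ from these six forms gives the equation of order $6$.

\begin{thebibliography}{99}
\bibitem{ASZ} J. Abbott, V. Shoup and P. Zimmermann, Factorization in $\mathbb Z[x]$: the searching phase, \emph{Proc. ISSAC 2000}, 1--7.
\bibitem{Be} E. R. Berlekamp, Factoring polynomials over finite fields, \emph{Bell System Tech. J.} 46 (1967), 1853--1859.
\bibitem{BHMW} S. Boukraa, S. Hassani, J.-M. Maillard and J.-A. Weil, Differential algebra on lattice Green functions and Calabi--Yau operators (unabridged version), arXiv:1311.2470.
\bibitem{B} D. Broadhurst, Bessel moments, random walks and Calabi--Yau equations, preprint, 2009.
\bibitem{BMW} M. Bronstein, T. Mulders and J.-A. Weil, On symmetric powers of differential operators, \emph{Proc. ISSAC 1997}, 156--163.
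\bibitem{C} M. Chardin, Differential resultants and subresultants, \emph{Proc. FCT 1991}, Lecture Notes in Comput. Sci. 529, 180--189.
\bibitem{G} A. J. Guttmann, Lattice Green functions and Calabi--Yau differential equations, \emph{J. Phys. A} 42 (2009), 232001.
\bibitem{HKMZ} S. Hassani, C. Koutschan, J.-M. Maillard and N. Zenine, Lattice Green functions: the $d$-dimensional face-centred cubic lattice, $d=8,9,10,11,12$, \emph{J. Phys. A} 49 (2016), 164003; arXiv:1601.05657.
\bibitem{K} C. Koutschan, Lattice Green's functions of the higher-dimensional face-centered cubic lattices, \emph{J. Phys. A} 46 (2013), 125005; arXiv:1108.2164.
\bibitem{ZHM} N. Zenine, S. Hassani and J.-M. Maillard, Lattice Green functions: the seven-dimensional face-centred cubic lattice, \emph{J. Phys. A} 48 (2015), 035205; arXiv:1409.8615.
\end{thebibliography}

\end{document}
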